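\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\St}{\mathbf{S}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A short proof of rigidity for 2D Euler flows]{A short proof of rigidity for finite energy stationary 2D Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Regibus, Esposito and Ruiz proved that a classical stationary Euler flow in $\RD$ with finite energy and connected stagnation set is circular, provided that its vorticity has no local extrema near infinity. We give a short proof of their theorem, which also shows that the symmetry holds with no assumption on the vorticity. The proof applies the isoperimetric inequality to the sublevel sets of the pressure. It uses neither symmetrization nor a semilinear equation for the stream function.
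\end{abstract}

\maketitle

\section{Introduction}

We consider classical solutions, with velocity $v$ and pressure $p$ of class $\mathcal C^1$, of the stationary Euler equations
\begin{equation}\label{Eu}\tag{E}
\begin{cases}
v\cdot\nabla v=-\nabla p&\text{in }\RD,\\
\divv v=0&\text{in }\RD.
\end{cases}
\end{equation}
With the notation $(x_1,x_2)^\perp=(-x_2,x_1)$, the stream function $u\in\mathcal C^2(\RD)$, the vorticity $\omega$, the Bernoulli function $B$ and the stagnation set $\St$ are given by
\[
v=(\nabla u)^\perp,\qquad \omega=\Delta u,\qquad B=\tfrac12|v|^2+p,\qquad \St=\{x\in\RD: v(x)=0\}.
\]
Multiplying the first equation in \eqref{Eu} by $v$ yields Bernoulli's law $v\cdot\nabla B=0$. The flow is called \emph{circular} if $u$ is radially symmetric about some point.

Several theorems deduce the symmetry of a flow from information on $\St$. Hamel and Nadirashvili showed that a flow in $\RD$ whose speed lies between two positive constants is a shear flow \cite{HN19}. Conditions that force a flow to be circular are given in \cite{HN23,WZ23} for annuli and discs, and in \cite{Ru23} for compactly supported flows. Entire flows of \emph{finite energy}, that is, with $v\in L^2(\RD)$, were studied by De Regibus, Esposito and Ruiz \cite{DER}. They proved that such a flow is circular if $\St$ is connected and
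\begin{equation}\label{H}\tag{H}
\omega\text{ has no local extrema outside some disc.}
\end{equation}
The purpose of this note is to give a simpler proof. It turns out that \eqref{H} plays no role in the symmetry.

\begin{theorem}\label{thm1}
Let $v\in L^2(\RD)\cap\mathcal C^1(\RD)$, $v\not\equiv0$, solve \eqref{Eu}. Then $\St\neq\emptyset$. If $\St$ is connected, then:
\begin{enumerate}
\item[i)] $v$ is circular, and $\St$ is a point or a closed disc;
\item[ii)] the additive constant in $p$ can be chosen so that $p,B\in L^1(\RD)$, $\int_{\RD}B\,dx=0$, and $p(x)\to0$ as $|x|\to+\infty$;
\item[iii)] up to a change of sign and an additive constant, $u=\max u=1$ on $\St$, $u(x)\to L=\inf u\in[-\infty,1)$ as $|x|\to+\infty$, and $-\Delta u=f(u)$ in $\RD$ for some $f\in\mathcal C^0((L,1])$.
\end{enumerate}
\end{theorem}

The existence of a stagnation point and assertion iii) form \cite[Theorem 1.1]{DER}. Once the flow is known to be circular, the rest of the main theorem of that paper reduces to a few lines on functions of one variable.

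\begin{theorem}[{\cite[Theorem 1.2]{DER}}]\label{thm2}
Let $v\in L^2(\RD)\cap\mathcal C^1(\RD)$ solve \eqref{Eu}, and suppose that $\St$ is connected and \eqref{H} holds. Then $v$ is circular and $\St$ is a point or a closed disc. With a suitable additive constant in $p$, the functions $\omega$, $p$, $B$ are in $L^1(\RD)$, the functions $|v|$, $\omega$, $B$ tend to $0$ at infinity, and
\[
\int_{\RD}\omega\,dx=\int_{\RD}B\,dx=0.
\]
\end{theorem}

As pointed out in \cite{DER}, the examples of \cite{EFR,MPW} show that the connectedness of $\St$ cannot be dropped.

The proof in \cite{DER}, the only earlier one we know of, first derives the equation $-\Delta u=f(u)$. It then uses \eqref{H} to prove that several nonlinear terms are integrable, extends Brock's continuous Steiner symmetrization \cite{Bro00} to functions unbounded from below, and concludes by Brock's local symmetry theorem. None of these steps is needed here. Our main tools are Sard's theorem, the theorem of turning tangents, the coarea formula and the isoperimetric inequality. On the other hand, the method of \cite{DER} also gives a local symmetry result for semilinear equations with disconnected critical set, which we do not address.

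The idea is the following formal computation. If $\theta$ denotes the angle of $v$, then \eqref{Eu} gives $(\nabla p)^\perp=|v|^2\nabla\theta$. The velocity makes one full turn around $\St$, and so $\int_{\{p=s\}}|\nabla p|/|v|^2\,d\sigma=2\pi$. The isoperimetric and Cauchy--Schwarz inequalities then imply
\[
4\pi|\{p<s\}|\le\big(\text{length of }\{p=s\}\big)^2\le2\pi\int_{\{p=s\}}\frac{|v|^2}{|\nabla p|}\,d\sigma .
\]
Integrating in $s$ we get $2\int(\sup p-p)\le\int|v|^2$. But the virial (or Pohozaev) identity says that these two quantities are equal. Hence the level curves of $p$ are circles.

The combination of the isoperimetric inequality with a Pohozaev identity is due to Lions \cite{Li81}; see also \cite{KP94,Se13}, and \cite{FWXZ,GPSY} for related arguments on Euler flows. Lions' argument works with the level sets of $u$ and requires $\Delta u$ to have one sign, which never happens for a nontrivial flow of finite energy. The relation between $p$ and $\theta$ is also known. Gui, Xie and Xu \cite{GXX} studied the \emph{total curvature} $\int|\nabla p|^2/|v|^2$. Gui, Li, Xie and Xu \cite{GLXX} used the equation $\divv(\nabla p/|v|^2)=0$ and its maximum principle to characterize shear flows. They also bounded the total curvature of bounded flows from below by $2\pi(\sup p-\inf p)$, by following $\theta$ along the level curves of $p$. Our contribution is to run Lions' argument on the pressure, where no sign condition is needed, and to control the behavior at infinity by the energy alone.

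Section~\ref{sec:stream} describes the streamlines. In Section~\ref{sec:pressure} we compute the total curvature on the sublevel sets of $p$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}.

\subsection*{Notation}
The open disc with center $z$ and radius $R$ is $D_z(R)$, and $D(R)=D_0(R)$. We write $|E|$ for the Lebesgue measure of $E$, $\Per(E)$ for its perimeter in the sense of De Giorgi, and $t_+=\max\{t,0\}$. Quotients by $|v|^2$ are defined to be $0$ on $\St$.

\section{The streamlines}\label{sec:stream}

The facts in the next lemma, and the ideas of their proof, come from \cite[Section 2]{DER}. We include a complete argument.

\begin{lemma}\label{lem:stream}
Let $v\in L^2(\RD)\cap\mathcal C^1(\RD)$, $v\not\equiv0$, solve \eqref{Eu}, and suppose that $\St$ is empty or connected. Then $\St$ is nonempty and compact. Moreover, up to changing the sign of $u$ and adding a constant:
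\begin{enumerate}
\item[(a)] $u$ has a limit $L\in[-\infty,1)$ at infinity, $L<u\le1$, and $\St=\{u=1\}$;
\item[(b)] for $c\in(L,1)$, the set $\Gamma_c=\{u=c\}$ is a regular $\mathcal C^2$ Jordan curve enclosing $\St$; every trajectory of $\nabla u$ in $\RD\setminus\St$ crosses it, and $\RD\setminus\St$ deformation retracts onto it;
\item[(c)] $B$ is constant on each $\Gamma_c$, and $p$ is constant on $\St$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\nabla u\in L^2(\RD)$, there are radii $R_n\uparrow+\infty$ with
\[
\Big(\int_{\partial D(R_n)}|\nabla u|\,d\sigma\Big)^2\le2\pi R_n\int_{\partial D(R_n)}|\nabla u|^2\,d\sigma\to0 .
\]
Thus, along a subsequence, the maximum and the minimum of $u$ on $\partial D(R_n)$ have a common limit $L\in[-\infty,+\infty]$. As $u$ is not constant, we may assume, changing its sign if necessary, that $u>L$ somewhere. Maximizing $u$ on $\overline{D(R_n)}$ for a large $n$, we find a critical point at which $u>L$. By Sard's theorem the interval $u(\St)$ has measure zero, so we may assume that $u=1>L$ on $\St$. The connected set $\St$ then misses $\partial D(R_n)$ for all large $n$, and is therefore compact.

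For large $n$ the annulus $\{R_n\le|x|\le R_{n+1}\}$ contains no critical point, so the extrema of $u$ on it are attained on its boundary. Hence $u\to L$ at infinity. It follows that $u$ attains its maximum, so that $u\le1$ and $\St=\{u=1\}$. If $u\le L$ somewhere, then $u$ would attain its minimum at a point outside $\St$, which is impossible.

(b) The set $\Gamma_c$ is a nonempty compact regular level set, hence a finite union of disjoint $\mathcal C^2$ Jordan curves. Each of them encloses a local extremum of $u$, and thus all of $\St$. Two such curves would be nested, with a critical point between them and $\St$ inside the inner one. So there is only one. The sets $\{a\le u\le b\}$, $L<a<b<1$, are compact and contain no critical points. Hence $u$ increases at unit rate through all of $(L,1)$ along each trajectory of $\nabla u/|\nabla u|^2$, and this flow provides the retraction.

(c) By Bernoulli's law, $B$ takes a constant value $\beta(c)$ on $\Gamma_c$. Let $x\in\partial\St$. By the intermediate value theorem, any disc centered at $x$ meets $\Gamma_c$ for all $c$ close to $1$. Thus $B(x)=\lim_{c\to1}\beta(c)$, and $p=B$ is constant on $\partial\St$. Finally, $\nabla p=0$ on $\St$ by \eqref{Eu}, and each point of $\St$ is joined to $\partial\St$ by a segment contained in $\St$.
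\end{proof}

\section{An elliptic equation for the pressure}\label{sec:pressure}

In this section $v$ and $u$ are as in Lemma~\ref{lem:stream}; note that replacing $v$ by $-v$ does not change $p$. We place the origin in $\St$ and set
\[
M=\sup_{\RD}p\in(-\infty,+\infty].
\]
The first lemma says that $\nabla p/|v|^2$ is divergence free outside $\St$, as in \cite[Lemma 3.1]{GLXX}, and that its flux out of $\St$ equals $2\pi$.

\begin{lemma}\label{lem:flux}
Let $\phi$ be a compactly supported Lipschitz function which is constant on $\St$ and satisfies $|\nabla\phi|\le C|v|$ a.e.\ for some $C>0$. Then
\begin{equation}\label{flux}
\int_{\RD}\frac{\nabla p\cdot\nabla\phi}{|v|^2}\,dx=-2\pi\phi(0).
\end{equation}
\end{lemma}

\begin{proof}
Locally in $\RD\setminus\St$ we can write $v=|v|(\cos\theta,\sin\theta)$ with $\theta\in\mathcal C^1$. The two equations in \eqref{Eu} give
\[
(\nabla p)^\perp=(v\cdot\nabla v_2,\,-v\cdot\nabla v_1)=v_1\nabla v_2-v_2\nabla v_1=|v|^2\nabla\theta .
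\]
By the theorem of turning tangents, the angle of a nonvanishing tangent field increases by $2\pi$ along a regular Jordan curve traversed counterclockwise. So $\theta$ increases by $2\pi$ along $\Gamma_c$, and so does the polar angle $\arg x$. By Lemma~\ref{lem:stream}(b), the difference $\alpha=\theta-\arg x$ has a single valued $\mathcal C^1$ branch in $\RD\setminus\St$, and there
\[
\frac{\nabla p}{|v|^2}=\frac{x}{|x|^2}-(\nabla\alpha)^\perp .
\]

Suppose first that $\phi$ is constant near $\St$. Near the support of $\nabla\phi$, the function $\alpha$ agrees with a function in $\mathcal C^1(\RD)$, so $\int(\nabla\alpha)^\perp\cdot\nabla\phi\,dx=0$. In polar coordinates, $\int|x|^{-2}x\cdot\nabla\phi\,dx=-2\pi\phi(0)$. This gives \eqref{flux}.

In general, we apply this case to $T_\delta(\phi)$, where $T_\delta(t)=\int_0^t\mathbf 1_{\{|\tau-\phi(0)|>\delta\}}\,d\tau$. As $\delta\to0$ we have $T_\delta(\phi)\to\phi$ uniformly and $\nabla T_\delta(\phi)\to\nabla\phi$ a.e. Since
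\begin{equation}\label{gradp}
|\nabla p|\le|\nabla v|\,|v|
\end{equation}
by \eqref{Eu}, the integrands are bounded by $C|\nabla v|$ and vanish outside the support of $\phi$. We conclude by dominated convergence.
\end{proof}

The two test functions used below are admissible by \eqref{gradp} and Lemma~\ref{lem:stream}(c). The first one gives a maximum principle, which supplies the control at infinity that we need.

\begin{lemma}\label{lem:B}
We have $\displaystyle\liminf_{|x|\to+\infty}B(x)\ge M$.
\end{lemma}

\begin{proof}
Let $x\notin\St$ and $c=u(x)$. On $\Gamma_c$ we have $p<B=B(x)$. Define $\phi=(p-B(x))_+$ in the bounded set $\{u>c\}$, and $\phi=0$ elsewhere. By \eqref{flux},
\[
\int_{\RD}\frac{|\nabla\phi|^2}{|v|^2}=-2\pi\phi(0)\le0,
\]
and so $\phi\equiv0$. In other words, $p(y)\le B(x)$ whenever $u(y)>u(x)$. For fixed $y$ this applies to all large $|x|$, by Lemma~\ref{lem:stream}(a).
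\end{proof}

The second one involves a standard cutoff argument, of the type used in \cite{AC00,GXX}.

\begin{proposition}\label{prop:curv}
For every $s<M$, the set $\{p<s\}$ has finite measure and
\begin{equation}\label{curv}
\int_{\{p<s\}}\frac{|\nabla p|^2}{|v|^2}\,dx=2\pi\,(s-p(0))_+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=(s-p)_+$. By Lemma~\ref{lem:B}, there are $\delta>0$ and a disc $D(R_0)\supset\St$ outside which $B\ge s+\delta$. Hence
\begin{equation}\label{far}
|v|^2\ge2w+2\delta\quad\text{in }\{p<s\}\setminus D(R_0).
\end{equation}
Since $v\in L^2(\RD)$, this shows that $|\{p<s\}|<+\infty$. For $R>R_0$, put
\[
\eta(x)=\min\{1,(2-|x|/R)_+\},\qquad I_R=\int_{\RD}\eta^2\,\frac{|\nabla w|^2}{|v|^2}\,dx,
\]
and note that $I_R$ is finite by \eqref{gradp}. Taking $\phi=\eta^2w$ in \eqref{flux} and using \eqref{far}, we obtain
\[
|I_R-2\pi w(0)|=\Big|\int_{\RD}\frac{2w}{|v|^2}\,\eta\,\nabla\eta\cdot\nabla w\,dx\Big|
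\le\frac1R\int_{\RD}\eta|\nabla w|\,dx\le\frac{\|v\|_{L^2}}{R}\,I_R^{1/2}.
\]
Therefore $I_R$ stays bounded as $R\to+\infty$, and then $I_R\to2\pi w(0)$. By monotone convergence, this is \eqref{curv}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

We use two classical results in the following form.
\begin{itemize}
\item \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. If $g\in\mathcal C^1(\RD)$ and $a<b$, then $\int_{\{a\le g<b\}}|\nabla g|\,dx=\int_a^b\Per(\{g<s\})\,ds$.
\item \emph{Isoperimetric inequality} \cite[Theorem 14.1]{Ma12}. If $E\subset\RD$ is measurable and $0<|E|<+\infty$, then $\Per(E)^2\ge4\pi|E|$, with equality only if $E$ is a disc up to a null set.
\end{itemize}
We also need the well known virial identity (see \cite[Lemma 2.1]{CW} for its version in $\R^3$). For $z\in\RD$ and $s\in\R$, \eqref{Eu} shows that the field $((x-z)\cdot v)\,v+(p-s)(x-z)$ has divergence $|v|^2+2(p-s)$. Thus, if $\nu$ is the outer unit normal,
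\begin{equation}\label{virial}
\int_{D_z(R)}\big(|v|^2+2(p-s)\big)\,dx=R\int_{\partial D_z(R)}\big((v\cdot\nu)^2+p-s\big)\,d\sigma .
\end{equation}

Lemma~\ref{lem:stream} shows that $\St\ne\emptyset$. From now on $\St$ is connected, and we keep the setting of Section~\ref{sec:pressure}. For $s<M$, define
\[
\mu(s)=|\{p<s\}|,\qquad P(s)=\Per(\{p<s\}),\qquad e(s)=\int_{\{p<s\}}|v|^2\,dx .
\]

\medskip
\noindent{\bf Step 1. The pressure is integrable, and almost every nonempty set $\{p<s\}$, $s<M$, is a disc up to a null set.}
\medskip

For $a<b<M$, the coarea formula, the Cauchy--Schwarz inequality and \eqref{curv} give
\[
\Big(\int_a^bP(s)\,ds\Big)^2=\Big(\int_{\{a\le p<b\}}|\nabla p|\,dx\Big)^2\le2\pi(b-a)\big(e(b)-e(a)\big).
\]
The function $e$ is nondecreasing. Dividing by $(b-a)^2$ and letting $b\to a$, we find that $P^2\le2\pi e'$ a.e. Since $\mu$ is finite, we also have $4\pi\mu\le P^2$. Hence
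\begin{equation}\label{chain}
2\int_{\RD}(M-p)\,dx=\int_{-\infty}^M2\mu\,ds\le\int_{-\infty}^M\frac{P^2}{2\pi}\,ds\le\int_{-\infty}^Me'\,ds\le\int_{\RD}|v|^2\,dx .
\end{equation}
In particular $M$ is finite. We normalize the pressure by $M=0$, so that $p$ and $B$ belong to $L^1(\RD)$. Then $R\int_{\partial D(R)}(|v|^2+|p|)\,d\sigma\to0$ along some sequence of radii tending to infinity, and \eqref{virial} with $z=0$, $s=0$ yields
\begin{equation}\label{intB}
2\int_{\RD}B\,dx=\int_{\RD}(|v|^2+2p)\,dx=0 .
\end{equation}
So all the inequalities in \eqref{chain} are equalities, and $2\mu=P^2/(2\pi)=e'$ a.e. Note that $\inf p<0$, by \eqref{intB}. Call $s\in(\inf p,0)$ a \emph{good level} if $\{p<s\}$ agrees with a disc $D^s$ up to a null set. By the equality case of the isoperimetric inequality, almost every $s\in(\inf p,0)$ is a good level.

\medskip
\noindent{\bf Step 2. Some $\Gamma_c$ is a circle, and $v\cdot\nabla p=0$ in $\RD$.}
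\medskip

Let $s$ be a good level. By monotonicity, $\int_{-\infty}^se'\le e(s)$ and $\int_s^0e'\le\|v\|_{L^2}^2-e(s)$. The sum of these two inequalities is the last one in \eqref{chain}, so both are equalities. Therefore
\[
\int_{D^s}|v|^2\,dx=e(s)=\int_{-\infty}^s2\mu(t)\,dt=2\int_{D^s}(s-p)\,dx .
\]
Every neighborhood of a point of $\partial D^s$ meets both $\{p<s\}$ and $\{p\ge s\}$, so $p=s$ on $\partial D^s$. Identity \eqref{virial} on the disc $D^s$ now reduces to
\[
\int_{\partial D^s}(v\cdot\nu)^2\,d\sigma=0 .
\]
Thus $v$ is tangent to $\partial D^s$. Consequently $u$ is constant and $v\cdot\nabla p=0$ on this circle. If we choose $s\ne p(0)$, the circle misses $\St$, and so it is one of the curves $\Gamma_c$.

Suppose that $v\cdot\nabla p\neq0$ at some point, and hence throughout a small disc $U$. Then $p$ is not constant on $U$, and there is a good level $s$ with $\inf_Up<s<\sup_Up$. Both $U\cap\{p<s\}$ and $U\cap\{p>s\}$ have positive measure, so $U$ meets $D^s$ and its complement. Hence $U$ meets $\partial D^s$, where $v\cdot\nabla p=0$. This is a contradiction.

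\medskip
\noindent{\bf Step 3. The flow is circular.}
\medskip

By Step 2 and Bernoulli's law, $v\cdot\nabla|v|^2=0$. Along a trajectory $X'=\nabla u(X)$ in $\RD\setminus\St$, the acceleration $X''=\frac12(\nabla|v|^2)(X)$ is therefore orthogonal to $v$, that is, parallel to $X'$. So each trajectory lies on a straight line. By Lemma~\ref{lem:stream}(b) it crosses the circle $\Gamma_c$ of Step 2, necessarily at a right angle, and so the line passes through the center $z$ of that circle. Hence $(x-z)^\perp\cdot\nabla u(x)=0$ for all $x\in\RD$, and $u$ is radially symmetric about $z$.

\medskip
\noindent{\bf Step 4. Conclusion.}
\medskip

By symmetry $z\in\St$, and we may assume that $z=0$. We write radial functions as functions of $r=|x|$. The set $\St$ is compact, connected, rotation invariant and contains $0$. Thus $\St=\{r\le r_0\}$ for some $r_0\ge0$, which proves i).

By \eqref{Eu}, $\nabla p=|v|^2x/r^2$ for $x\neq0$. So $p$ is radial and nondecreasing in $r$, and it tends to $\sup p=0$. Together with Step 1, this proves ii).

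The assertions in iii) on the maximum and the limit of $u$ are in Lemma~\ref{lem:stream}(a). The map $r\mapsto u(r)$ is a homeomorphism of $[r_0,+\infty)$ onto $(L,1]$, so $f(u(r))=-\omega(r)$, $r\ge r_0$, defines a function $f\in\mathcal C^0((L,1])$. If $r_0>0$, then $\omega=0$ on $\St$ and $f(1)=0$. In either case $-\Delta u=f(u)$ in all of $\RD$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

Condition \eqref{H} excludes $v\equiv0$, so Theorem~\ref{thm1} applies. We take the center of symmetry as the origin, and then
\[
|v|=|u'(r)|,\qquad (ru'(r))'=r\,\omega(r).
\]
By \eqref{H}, the continuous function $\omega(r)$ has no local extrema for large $r$. It is therefore eventually monotone, and so eventually of one sign. It follows that $ru'(r)$ has a limit in $[-\infty,+\infty]$. This limit is $0$, because
\[
2\pi\int_0^{+\infty}(ru'(r))^2\,\frac{dr}{r}=\int_{\RD}|v|^2\,dx<+\infty .
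\]
Hence $|v|\to0$ and $B=\frac12|v|^2+p\to0$ at infinity, and
\[
\int_{D(r)}\omega\,dx=2\pi r\,u'(r)\to0\quad\text{as }r\to+\infty .
\]
Since $\omega$ has one sign near infinity, we deduce that $\omega\in L^1(\RD)$ and $\int_{\RD}\omega\,dx=0$. Being integrable and eventually monotone in $r$, $\omega$ tends to $0$. The remaining assertions are contained in Theorem~\ref{thm1}. \qed

\begin{remark}
Unlike the symmetry, the decay of $v$ can fail without \eqref{H}. Take a smooth function $V>0$ on $(0,+\infty)$ with $V(r)=r$ near $0$, $\int_0^{+\infty}V^2r\,dr<+\infty$, and $V(n)=1$ for all integers $n\ge1$. Then $v=V(|x|)\,x^\perp/|x|$ is a finite energy solution of \eqref{Eu} with $\St=\{0\}$ that does not tend to $0$.
\end{remark}

\end{document}
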